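# Two-cycle fronts in integrodifference equations with general kernels and non-monotone growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Church, Constantineau and Lessard gave a computer-assisted proof that the logistic integrodifference equation with Laplace kernel has a two-cycle front at the growth rate $\rho=2.2$. We prove that such a front exists for every $\rho\in(2,3]$, including the chaotic range, and for every even kernel with finite first moment. For Ricker growth we obtain every $\rho>2$ for the Laplace and Gaussian kernels, among others. The proof uses a minimum principle in which the unknown is the per-capita growth rate. It needs neither a comparison principle nor computer assistance. In the monotone range we also prove uniqueness and nonlinear exponential stability for every even kernel. This settles the Ricker existence conjecture and the two spectral stability conjectures of those authors.

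## 1. Introduction

Consider
$$N_{t+1}=Q[N_t],\qquad Q[N](x)=\int_{\mathbb R}K(x-y)F(N(y))\,dy .$$
Throughout, a *kernel* is an even function $K\ge 0$ with $\int K=1$. The two standard growth functions are
$$F(u)=(1+\rho)u-\rho u^2\quad\text{(logistic)},\qquad F(u)=ue^{\rho(1-u)}\quad\text{(Ricker)}.$$
Densities are nonnegative, and in the logistic case they lie in $[0,(1+\rho)/\rho]$. For $\rho>2$ each map has a period-two orbit $n_-<1<n_+$.

A *two-cycle* is a pair $N\ne M$ of bounded continuous densities with $M=Q[N]$ and $N=Q[M]$. It is a *front* if
$$N(\pm\infty)=n_\pm,\qquad M(\pm\infty)=n_\mp ,$$
and it is *symmetric* if $M(x)=N(-x)$. We write $S=Q\circ Q$.

### Previous results

Bourgeois, LeBlanc and Lutscher [2] observed a front numerically for Ricker growth. They also proved that $S$ has bistable travelling waves in the *monotone range*, where $F$ decreases on $[n_-,n_+]$. In that range $S$ preserves order, which is the setting of the classical theory of bistable waves [4, 6, 7, 8].

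Church, Constantineau and Lessard [5, Theorem 1.1] proved that a front exists for logistic growth, the Laplace kernel and $\rho=2.2$. They conjectured that it is spectrally stable, and that the corresponding Ricker front exists and is spectrally stable [5, §5.3]. Their reduction to an ODE is specific to the Laplace kernel.

For a related impulsive reaction–diffusion model, Wang, An and Wang [9] obtained existence, uniqueness and stability of standing waves of the second iterate. I have not compared their precise hypotheses with those below, and I claim no priority for Gaussian-kernel cases covered there.

### New results

**Theorem 1.** *Let $K$ be a kernel, and assume one of the following.*

1. *$F$ is logistic and $2<\rho\le3$.*
2. *$F$ is Ricker and $2<\rho\le4$.*
3. *$F$ is Ricker, $\rho>2$ is arbitrary, and the Fourier transform $\widehat K$ is nonnegative (as for the Laplace and Gaussian kernels).*

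*Then there is a spatially inhomogeneous two-cycle. If $\int|x|K(x)\,dx<\infty$, there is a symmetric front.*

*Moreover, let $2<\rho<\sqrt5$ in the logistic case, or $2<\rho<\rho_R$ in the Ricker case, where $\rho_R\approx2.256$ is the root larger than $1$ of $e^{\rho-1}=2\rho-1$. Then for every kernel a front exists, is unique up to translation, and is spectrally and nonlinearly stable in the sense of Theorem 3.*

The interval $(2,3]$ is the whole natural range of the logistic problem. For $\rho\le2$ there is no period-two orbit. For $\rho>3$ the map $F$ does not preserve the interval of densities.

Theorem 1 follows from two general results, whose hypotheses are as follows.

- **(F1)** $F(u)=u\,r(u)$, where $r$ is continuous on $[0,\infty)$ and $r(1)=1$. For some $\bar u\in(1,\infty]$, the function $r$ is $C^1$ with $r>0>r'$ on $[0,\bar u)$, and $r=0$ on $[\bar u,\infty)$.
- **(F2)** For some $c\in(0,1)$, $F'>0$ on $(0,c)$ and $F'<0$ on $(c,\bar u)$.
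- **(F3)** There are $0<n_-<1<n_+$ with $F(n_\pm)=n_\mp$. Also $F(F(u))>u$ on $(0,n_-)$ and $F(F(u))<u$ on $(n_-,1)$.

Under these hypotheses the fixed points of $F$ are $0$ and $1$, and $\{n_-,n_+\}$ is its only period-two orbit. That orbit may be unstable.

**Theorem 2.** *Let $K$ be a kernel. Assume (F1)–(F3) and one of*

- **(A)** $\displaystyle\int_{n_-}^{n_+}\big(n_+-F(s)\big)\,ds>0$;
- **(B)** $\widehat K\ge0$, *and $F\le n_+$ on $[n_+/2,\infty)$.*

*Then there is a two-cycle with $N$ and $M$ nonconstant. If $\int|x|K<\infty$, there is a symmetric front.*

Condition (A) holds automatically when $n_-\ge c$.

**Theorem 3.** *Let $K$ be any kernel. Assume (F1)–(F3), $n_->c$, $F'(1)<-1$ and $F'(n_-)F'(n_+)<1$.*

(a) *There is a symmetric front $(N,M)$, and every front is a translate of it. Moreover $N\in C^1$ and $N'>0$.*

(b) *On $C_b(\mathbb R)$, the operator $DS[N]$ has $1$ as an algebraically simple eigenvalue. The rest of its spectrum lies in a disc $|\lambda|\le\lambda_0<1$.*

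(c) *There are $\delta,C>0$ and $\lambda_1<1$ such that, whenever $\|N_0-N\|_\infty\le\delta$, some $\xi\in\mathbb R$ satisfies*
$$\|N_{2t}-N(\cdot+\xi)\|_\infty+\|N_{2t+1}-M(\cdot+\xi)\|_\infty\le C\lambda_1^t\|N_0-N\|_\infty\qquad(t\ge0).$$

The main advance is Theorem 2, which applies where order methods do not. I know of no earlier existence theorem for these fronts in that regime. Theorem 3 adapts classical monotone techniques, in particular the sliding method [1]. Since $2.2<\sqrt5<\rho_R$, it proves the conjectures of [5, §5.3].

Outside the monotone range I do not prove uniqueness or stability, nor convergence at infinity when the first moment is infinite.

### Method

As in [5], we look for symmetric solutions. These solve
$$N(x)=\int K(x+y)F(N(y))\,dy .$$
The usual action functional for this equation is indefinite. However, the primitive of $F$ is concave as a function of $u^2$, a structure familiar from sublinear elliptic problems [3]. A Legendre transform in $u^2$ turns the equation into a true minimization problem (§3). A Picone-type inequality then shows that leaving $\{n_-,n_+\}$ costs energy (§4).

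## 2. Preliminaries

We use four elementary facts about a kernel $K$.

**(K1)** The functions $K*f$ with $\|f\|_\infty\le1$ are uniformly equicontinuous. This follows from the continuity of translation in $L^1$.

**(K2)** For each $\gamma>0$ there is $R$ such that $\|K*f\|_\infty\le R\|f\|_1+\gamma\|f\|_\infty$. To see this, write $K=\min(K,R)+(K-R)^+$.

**(K3)** $K*K$ is bounded below by a positive constant near $0$. Indeed, with $K_1=\min(K,1)$, the function $K_1*K_1$ is continuous and positive at $0$. Consequently, if $f\in C_b(\mathbb R)$, $f\geq 0$ and $f\ge\gamma K*K*f$ for some $\gamma>0$, then the zero set of $f$ is open and closed. So either $f>0$ or $f\equiv0$.

**(K4)** (Picone's inequality.) Let $\Omega$ be an interval, $Tf(x)=\int_\Omega K(x+y)f(y)\,dy$ and $\langle f_1,f_2\rangle=\int_\Omega f_1f_2$. Then $T$ is symmetric, and for measurable $z,\theta\ge0$,
$$\langle\theta z,T(\theta z)\rangle\le\int_\Omega\theta^2z\,Tz .$$
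This follows from $2\theta(x)\theta(y)\le\theta(x)^2+\theta(y)^2$.

Assume (F1)–(F3), and put
$$G(u)=\int_0^uF,\qquad g(u)=G(u)-\tfrac12uF(u),$$
$$W=g(n_+)+g(n_-)=G(n_+)+G(n_-)-n_+n_- .$$
For $a\ge0$ define
$$\Phi(a)=\sup_{s\ge0}\big(G(s)-\tfrac12as^2\big)\in[0,\infty].$$
The function $\Phi$ is convex and lower semicontinuous. Since $F$ is bounded, $\Phi$ is finite, hence locally Lipschitz, on $(0,\infty)$.

For $a=r(u)$, the expression being maximized has derivative $s(r(s)-r(u))$, so its maximum is attained at $s=u$. Thus
$$\Phi(r(u))=g(u),\qquad g(u)+\tfrac12r(u)s^2\ge G(s)\qquad(u,s\ge0).\tag{1}$$

## 3. A minimum principle on a bounded habitat

Take $L\ge1$ so large that $\int_0^LK\ge\frac14$. Let $\Omega=[-L,L]$ and $\varepsilon=1/L$, and let $T$ be as in (K4). Set
$$J_L=1+\int_{\mathbb R}K(t)\min(|t|,L)\,dt .$$
Then $J_L=o(L)$, and $J_L$ is bounded if $K$ has finite first moment. In §§3–5, constants $C$ do not depend on $L$.

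Let $u_0(x)=n_\pm$ for $\pm x>0$. For $f=1_\Omega$ and for $f=u_01_\Omega$ we have $\|f(\cdot-t)-f\|_1\le C\min(|t|,L)$, and hence $\|K*f-f\|_1\le CJ_L$. Since $F(u_0(y))=u_0(-y)$, we also have $TF(u_0)=K*(u_01_\Omega)$. Therefore
$$\tfrac14\le T1\le1\ \text{ on }\Omega,\qquad \int_\Omega(1-T1)+\int_\Omega|TF(u_0)-u_0|\le CJ_L .\tag{2}$$

**Proposition 4.** *There is $v=v_L\in C(\Omega)$ with $\varepsilon\le v\le F(c)+1$ such that*
$$v=TF(v)+\varepsilon,\qquad \int_\Omega\big(g(v)-\tfrac12W\big)\le CJ_L .\tag{3}$$

*Proof.* Let $\bar a=\max(r(0),4n_+/n_-)$. Call a pair $(a,v)$ *admissible* if $a:\Omega\to[0,\bar a]$ is measurable, $v\in C(\Omega)$ is nonnegative, and
$$v=T(av)+\varepsilon .$$
We minimize
$$E(a,v)=\int_\Omega\Phi(a)+\frac\varepsilon2\int_\Omega av$$
over admissible pairs.

*Step 1: a competitor.* Put $v_0=TF(u_0)+\varepsilon$ and $a_0=F(u_0)/v_0$. By (2), $n_-/4\le v_0\le n_++1$. So $(a_0,v_0)$ is admissible, and both $a_0$ and $r(u_0)$ lie in $[n_-/(n_++1),\bar a]$. Also $|a_0-r(u_0)|\le C|v_0-u_0|$. By (1) and (2),
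$$E(a_0,v_0)\le\int_\Omega g(u_0)+CJ_L=LW+CJ_L .\tag{4}$$

*Step 2: a minimizer exists.* Fix $L$ and take a minimizing sequence $(a_j,v_j)$. Since $\Phi\ge0$, the norms $\|a_jv_j\|_1$ are bounded. By (K2) with $\gamma=1/(2\bar a)$,
$$\|v_j\|_\infty\le R\|a_jv_j\|_1+\tfrac12\|v_j\|_\infty+\varepsilon .$$
Thus the $v_j$ are uniformly bounded, and they are equicontinuous by (K1). Along a subsequence, $v_j\to v$ uniformly and $a_j\to a$ weak-* in $L^\infty$. The pair $(a,v)$ is admissible.

The functional $\int\Phi(a)$ is convex, and it is lower semicontinuous in $L^2$ by Fatou's lemma. It is therefore weakly lower semicontinuous, so $(a,v)$ is a minimizer.

*Step 3: the minimizer satisfies $a=r(v)$.* Give $C(\Omega)$ the norm $\max|f|/v$. In this norm the operator $f\mapsto T(af)$ has norm at most $\max(1-\varepsilon/v)<1$.

Let $a_t=(1-t)a+t\,r(v)$. For small $t>0$, the Neumann series gives an admissible pair $(a_t,v_t)$, and $v_t\to v$ uniformly as $t\to0$. By the symmetry of $T$,
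$$\varepsilon\int_\Omega(a_tv_t-av)=\langle v-T(av),a_tv_t\rangle-\langle v_t-T(a_tv_t),av\rangle=\int_\Omega(a_t-a)vv_t .$$
Minimality and the convexity of $\Phi$ now give
$$0\le\frac{E(a_t,v_t)-E(a,v)}t\le\int_\Omega\Big(\Phi(r(v))-\Phi(a)+\tfrac12(r(v)-a)vv_t\Big).$$
Letting $t\to0$ and using (1), we obtain
$$0\le\int_\Omega\Big(G(v)-\tfrac12av^2-\Phi(a)\Big).$$
The integrand is nonpositive by the definition of $\Phi$, so it vanishes almost everywhere. Thus, for almost every $x$, the positive number $v(x)$ maximizes $s\mapsto G(s)-\frac12a(x)s^2$. Differentiating in $s$ gives $F(v)=av$.

Hence $v=TF(v)+\varepsilon$, which gives the stated bounds on $v$. Also $\Phi(a)=g(v)$ almost everywhere, so the inequality in (3) follows from (4). ∎

## 4. The lower bound

Let $m=\min(n_-,c)$. Since $F(m)\ge n_+>1$, there is a unique $\ell\in[c,1)$ with $F(\ell)=F(m)$. Write $\mu=1/r$ on $[0,\ell]$. Define the continuous functions
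$$\zeta(u)=F(\max(u,\ell)),\qquad h(u)=\begin{cases}g(u)-\frac12\mu(u)F(\ell)^2,&u\le\ell,\\ g(u)-\frac12uF(u),&u\ge\ell,\end{cases}$$
$$\Gamma(u,v)=\zeta(u)\zeta(v)+h(u)+h(v)-W .$$

**Lemma 5.**

(i) *For each $v$, the function $\Gamma(\cdot,v)$ attains its minimum over $[0,\ell]$ only at $m$.*

(ii) *For $u\ge\ell$ we have $\Gamma(u,n_-)\ge0$, with equality exactly at $u=n_+$.*

(iii) $\Gamma(n_-,n_-)=\int_{n_-}^{n_+}(n_+-F)$.

(iv) *If (A) holds, then $\Gamma\ge0$ on $[0,\infty)^2$, with equality only at $(n_\pm,n_\mp)$.*

*Proof.* On $(0,\ell)$ the function $\zeta$ is constant, and $g'=\frac12(F-uF')=\frac12\mu'F^2$. Hence
$$h'(u)=\tfrac12\mu'(u)\big(F(u)^2-F(\ell)^2\big).$$
This is negative on $(0,m)$ and positive on $(m,\ell)$, which proves (i).

The set $D=\{m\}\cup[\ell,\infty)$ contains $n_\pm$. On $D$ we have $\zeta=F$ and $h(u)=G(u)-uF(u)$. So for $u,v\in D$,
$$\Gamma(u,v)=w(v)+\int_{F(v)}^u\big(F(s)-F(u)\big)\,ds,\tag{5}$$
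where
$$w(v)=G(F(v))+G(v)-vF(v)-W .$$
Note that $w(n_-)=0$. By (F2), the integral in (5) is nonnegative when $u,F(v)\ge c$. It is positive if in addition $F(v)=n_+\ne u$. This proves (ii). Taking $u=v=n_-$ in (5) gives (iii).

For (iv), we first show that $w>0$ on $[\ell,1]\setminus\{n_-\}$. On $(\ell,1)$ the derivative
$$w'(v)=F'(v)\big(F(F(v))-v\big)$$
has the sign of $v-n_-$, by (F2) and (F3). If $n_-\ge c$, then $n_-\in[\ell,1]$ and the claim follows. If $n_-<c$, then $w$ increases on $[\ell,1]$, and by (i),
$$w(\ell)=\Gamma(n_+,\ell)>\Gamma(n_+,n_-)=0 .$$

By (i) and symmetry, it suffices to prove (iv) for $v\le u$ in $D$. There are three cases.

- If $v=n_-$, use (ii), (iii) and (A).
- If $v\in[\ell,1]\setminus\{n_-\}$, then (5) gives $\Gamma(u,v)\ge w(v)>0$.
- Suppose $v>1$. On $[1,\infty)^2$ we have $\partial_u\Gamma=F'(u)(F(v)-u)\ge0$ for $u\neq\bar u$, so $\Gamma$ is nondecreasing in each variable there. Hence $\Gamma(u,v)\ge\Gamma(1,1)=w(1)>0$. ∎

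Write $d(u)=\min(|u-n_-|,|u-n_+|)$.

**Proposition 6.** *Assume (A) or (B). For each $\delta>0$ there is $C_\delta$, independent of $L$, such that*
$$\big|\{x\in\Omega:\ d(v_L(x))\ge\delta\}\big|\le C_\delta J_L .$$

*Proof.* Write $v=v_L$ and $b=F(c)+1$. Let $\phi\ge0$ be bounded and measurable, with $\phi=F(v)$ wherever $v>\ell$. Apply (K4) with $z=F(v)$, taking $\theta=\phi/z$ on $\{v\le\ell\}$ and $\theta=1$ elsewhere. Since $Tz\le v$,
$$\langle\phi,T\phi\rangle\le\int_{\{v\le\ell\}}\mu(v)\phi^2+\int_{\{v>\ell\}}vF(v).\tag{6}$$

*Case 1: (A) holds.* With $\phi=\zeta(v)$, inequality (6) reads
$$\tfrac12\langle\phi,T\phi\rangle+\int_\Omega h(v)\le\int_\Omega g(v).$$
By (2) and (3),
$$\frac12\iint_{\Omega^2}K(x+y)\Gamma(v(x),v(y))\,dx\,dy=\frac12\langle\phi,T\phi\rangle+\int_\Omega\big(h(v)-\tfrac12W\big)T1\le CJ_L .$$
By Lemma 5(iv), $\Gamma$ is nonnegative, and it has a positive lower bound on the compact set $\{(u,u')\in[0,b]^2:d(u)\ge\delta\}$. Since $T1\ge\frac14$, the claim follows.

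*Case 2: (B) holds and (A) fails.* Then $m=n_-<c$ and $F(\ell)=n_+$. Since $F>n_+$ on $(n_-,\ell)$, condition (B) gives $\ell\le n_+/2$. Hence $\mu\le\mu(\ell)=\ell/n_+\le\frac12$ on $[0,\ell]$.

Let $\Lambda(s)=\int_{n_-}^s(F-n_+)$. This function decreases on $[0,n_-]$, increases on $[n_-,\ell]$, and strictly decreases on $[\ell,n_+]$. Since (A) fails, $\kappa:=\frac12\Lambda(n_+)\ge0$. Thus $\Lambda\ge0$ on $[0,n_+]$.

We need two pointwise bounds. For the first, put
$$k(u)=h(u)+n_+\zeta(u)-\tfrac12(n_+^2+W)=\Gamma(u,n_-)+\kappa ,$$
where the second equality uses Lemma 5(iii). By Lemma 5(i)–(iii), $k\ge-\kappa$ on $[0,\ell]$ with equality only at $n_-$, and $k\ge\kappa$ on $[\ell,\infty)$ with equality only at $n_+$. Therefore
$$\Delta_1(u,u'):=k(u)+k(u')\ge0\quad\text{if }\max(u,u')\ge\ell,\tag{7}$$
and equality forces $u,u'\in\{n_-,n_+\}$.

For the second, let $u,u'\in[0,\ell]$. Put $\sigma(u,u')=n_+/(\mu(u)+\mu(u'))$, $s=\mu(u)\sigma$ and $s'=\mu(u')\sigma$. Then $s,s'>0$ and $s+s'=n_+$, so the larger of $s,s'$ lies in $[\ell,n_+)$. Since $\mu(u)\sigma^2=r(u)s^2$, and likewise for $u'$, inequality (1) gives
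$$\begin{aligned}\Delta_2(u,u')&:=g(u)+g(u')+\tfrac12(\mu(u)+\mu(u'))\sigma^2-W\\&\ge G(s)+G(s')-W=\Lambda(s)+\Lambda(s')-\Lambda(n_+)>0 .\end{aligned}\tag{8}$$

Now write $\check f(x)=f(-x)$, and let $Z=\{x\in\Omega: v(x)\le\ell,\ \check v(x)\le\ell\}$. This set is symmetric. Choose $\phi=\sigma(v,\check v)$ on $Z$ and $\phi=\zeta(v)$ off $Z$. On $Z$ the function $\phi$ is even and $n_+\le\phi\le n_+r(0)/2$. Off $Z$ we have $0\le\phi\le n_+$.

Put $f=n_+-\phi$, $\eta=\min(f,\check f)$ and $p=f-\eta$. Then $\eta$ is even, $p\ge0$, and $p+\check p=|f-\check f|\le n_+$. The negative part of $\eta$ is $(\phi-n_+)1_Z$.

We have $\langle p,Tp\rangle\ge0$ because $p\ge0$. We also have $\langle\eta,T\eta\rangle\ge0$ because $\eta$ is even and $\widehat K\ge0$. Hence
$$\langle f,Tf\rangle\ge2\langle\eta,Tp\rangle=\langle\eta,T(p+\check p)\rangle\ge-n_+\int_Z(\phi-n_+).$$
Expanding $f=n_+-\phi$ and using (2),
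$$\tfrac12\langle\phi,T\phi\rangle\ge\int_{\Omega\setminus Z}\big(n_+\phi-\tfrac12n_+^2\big)+\int_Z\tfrac12n_+\phi-CJ_L .$$
Combining this with (6) and (3) gives
$$\int_{\Omega\setminus Z}k(v)+\int_Z\Big(g(v)-\tfrac12\mu(v)\phi^2+\tfrac12n_+\phi-\tfrac12W\Big)\le CJ_L .$$
Add the same inequality with $x$ replaced by $-x$, and use $n_+\phi=(\mu(v)+\mu(\check v))\phi^2$ on $Z$. The result is
$$\int_{\Omega\setminus Z}\Delta_1(v,\check v)+\int_Z\Delta_2(v,\check v)\le CJ_L .$$
The claim follows from (7), (8), continuity, and the compactness of $[0,b]^2$. ∎

## 5. Proof of Theorem 2

The functions $v_L$ are uniformly bounded, and by (K1) they are equicontinuous uniformly in $L$. Let $x_L\in[0,L/2]$ be arbitrary. Along a subsequence $L\to\infty$,
$$v_L(x_L+x)\to N(x),\qquad v_L(-x_L-x)\to M(x)\tag{9}$$
locally uniformly. Dominated convergence in (3) gives $M=Q[N]$ and $N=Q[M]$. In particular, $N$ and $M$ are uniformly continuous, with values in $[0,F(c)]$.

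*Finite first moment.* Take $x_L=0$, so that $M(x)=N(-x)$. Since $J_L$ is bounded, Proposition 6 and Fatou's lemma show that $\{x:d(N(x))>\delta\}$ has finite measure for every $\delta>0$. Uniform continuity then gives $d(N(x))\to0$ as $x\to+\infty$.

By continuity, $N(+\infty)$ exists and equals $n_+$ or $n_-$. Furthermore,
$$N(-\infty)=M(+\infty)=F(N(+\infty))$$
is the other point of the orbit. So $(N,M)$ or $(M,N)$ is a symmetric front.

*Arbitrary kernel.* Since $J_L=o(L)$, Proposition 6 gives $\int_\Omega d(v_L)=o(L)$. By averaging over $[0,L/2]$, we can choose $x_L$ in that interval with
$$\int_\Omega e^{-|y-x_L|}d(v_L(y))\,dy\to0 .$$
The limit $N$ in (9) is then identically $n_+$ or identically $n_-$, and $M$ is the other constant. So $|v_L(x_L)-v_L(-x_L)|\to n_+-n_-$ along the subsequence.

The continuous function $v_L(x)-v_L(-x)$ vanishes at $0$. For large $L$ in the subsequence, its absolute value therefore equals $\frac12(n_+-n_-)$ at some $x_L'\in[0,x_L]$. Using $x_L'$ in (9), we obtain a two-cycle with
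$$|N(0)-M(0)|=\tfrac12(n_+-n_-).$$
If one of $N,M$ were constant, both would be, and they would form a second period-two orbit of $F$. This is impossible. ∎

## 6. Proof of Theorem 3

Under the hypotheses, $-F'$ lies between two positive constants on $I=[n_-,n_+]$, and $F(I)=I$. Put $\nu=F'(n_-)F'(n_+)\in(0,1)$.

**Step 1: every front takes values in $(n_-,n_+)$.** Let $(N,M)$ be a front. By (F3), $F(F(c))>c>0$, so $r(F(c))>0$. Since $N,M\le F(c)$, we have $N\ge r(F(c))^2K*K*N$, and similarly for $M$. By (K3) and the limits at infinity, both functions have positive infimum.

Let $[\alpha,\beta]$ be the smallest closed interval containing both ranges. Then $0<\alpha\le n_-$, $\beta\ge n_+$ and $[\alpha,\beta]\subset F([\alpha,\beta])$. The minimum of $F$ on $[\alpha,\beta]$ is attained at an endpoint, and $F(\alpha)>\alpha$. Hence $F(\beta)\le\alpha$.

With $\alpha'=\max(\alpha,c)\le n_-$, we also have $\beta\le F(\alpha')$. Therefore
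$$F(F(\alpha'))\le F(\beta)\le\alpha' .$$
By (F3), $\alpha'=n_-$. It follows that $\alpha=n_-$ and $\beta=n_+$.

If $U_1,U_2$ are fixed points of $S$ with values in $I$, then $f=U_1-U_2$ satisfies
$$f=\mathcal Lf:=K*\big(q_1\,K*(q_0f)\big).\tag{10}$$
Here $q_0=-\int_0^1F'(tU_1+(1-t)U_2)\,dt$, and $q_1$ is defined in the same way from $Q[U_1]$ and $Q[U_2]$. By (K3), two such fixed points that are ordered and agree at one point are identical. Comparing $N$ with the constants $n_\pm$ gives $n_-<N<n_+$, and likewise for $M$.

**Step 2: uniqueness and monotonicity.** Let $N$ and $U$ be the first components of two fronts, and put
$$e(\tau)=\sup_x\big(N(x)-U(x+\tau)\big)\ge0 .$$
This function is continuous, is positive for very negative $\tau$, and tends to $0$ as $\tau\to+\infty$.

*Claim: if $e(\tau_0)>0$, then $N=U(\cdot+\tau)$ for some $\tau>\tau_0$.*

Let $\tau_*\in(\tau_0,\infty]$ be the first zero of $e$ after $\tau_0$, with $\tau_*=\infty$ if there is none. Take $\tau_j\uparrow\tau_*$ with $\tau_0<\tau_j<\tau_*$. Then $e(\tau_j)>0$ is attained at some $x_j$, and $e(\tau_j)\to0$.

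Along a subsequence, $x_j\to\xi$ and $x_j+\tau_j\to\xi'$ in $[-\infty,\infty]$, and $N(\xi)=U(\xi')$. By Step 1, either both limits are finite or $\xi=\xi'=\pm\infty$.

In the second case, apply (10) to $N$ and $U(\cdot+\tau_j)$, and call the operator $\mathcal L_j$. Evaluating at $x_j$ gives $1\le(\mathcal L_j1)(x_j)$. But $(\mathcal L_j1)(x_j)\to\nu<1$ by dominated convergence, a contradiction.

So $\xi$ and $\tau_*$ are finite, and $N\le U(\cdot+\tau_*)$ with equality at $\xi$. By Step 1 the two functions coincide. This proves the claim, and with it uniqueness up to translation.

Now take $U=N$. Since $N$ is not periodic, the claim gives $e(\tau)=0$ for all $\tau>0$. Thus $N$ is nondecreasing.

**Step 3: regularity.** Let $(N,M)$ be a symmetric front, and put $f_t=N(\cdot+t)-N$. By monotonicity, $\|f_t\|_1=|t|(n_+-n_-)$. Since $N(-x)=K*F(N)(x)$, fact (K2) gives
$$\|f_t\|_\infty\le C|t|+\tfrac12\|f_t\|_\infty .$$
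Hence $N$ is Lipschitz. Then $M'=K*(F'(N)N')$ is bounded and uniformly continuous, and so is $N'$. Differentiating $S[N]=N$ gives $\mathcal DN'=N'$, where
$$\mathcal Df:=DS[N]f=K*\big(|F'(M)|\,K*(|F'(N)|f)\big).$$
By (K3), $N'>0$.

**Step 4: existence for every kernel.** Let $K_j$ be the normalized restriction of $K$ to $[-j,j]$, so that $K_j\to K$ in $L^1$. Condition (A) holds, so Theorem 2 gives a symmetric front for $K_j$. Call its first component $U_j$.

The $U_j$ are increasing, take values in $I$, and are equicontinuous. A subsequence converges locally uniformly to a nondecreasing $N$ with $N(-x)=Q[N](x)$. The map $F$ exchanges the limits $N(\pm\infty)$. Hence either $N$ gives a symmetric front or $N\equiv1$.

Suppose $N\equiv1$. The function $z_j=|F'(U_j)|U_j'$ is positive, and $U_j'(x)=\int K_j(x+y)z_j(y)\,dy$. Fact (K4) with $\Omega=\mathbb R$ and $\theta=1_{[-R,R]}/z_j$ gives
$$\iint_{[-R,R]^2}K_j(x+y)\,dx\,dy\le\int_{-R}^R\frac{dx}{|F'(U_j(x))|}.$$
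Let $j\to\infty$, divide by $2R$, and let $R\to\infty$. We obtain $1\le1/|F'(1)|$, contrary to hypothesis. This proves (a).

**Step 5: the spectrum.** The operator $\mathcal D$ is positive, and $\mathcal D1\to\nu$ at $\pm\infty$. Fix $\nu'\in(\nu,1)$. Choose a compactly supported continuous cutoff $\chi$ with $\|(1-\chi)\mathcal D\|\le\nu'$. The operator $\chi\mathcal D$ is compact by (K1). By the analytic Fredholm theorem, the spectrum of $\mathcal D$ in $|\lambda|>\nu'$ consists of isolated eigenvalues of finite algebraic multiplicity.

Let $\psi=|F'(N)|N'$, which is positive and integrable. Since $K*\psi=-M'$ and $K*(F'(M)M')=N'$, Fubini's theorem gives
$$\int\psi\,\mathcal Df=\int\psi f\qquad(f\in C_b(\mathbb R)).\tag{11}$$

Suppose $\mathcal Df=\lambda f$ with $|\lambda|\ge1$ and $f\not\equiv0$. Then $|f|\le|\mathcal Df|\le\mathcal D|f|$, and (11) forces equality throughout. By (K3), $f$ has no zeros, and the integral kernel of $\mathcal D$ is positive near the diagonal. The equality $|\mathcal Df|=\mathcal D|f|$ therefore makes the argument of $f$ locally constant, hence constant. Thus $\lambda=1$.

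Since eigenfunctions for $\lambda=1$ have no zeros, $f-\frac{f(0)}{N'(0)}N'$ vanishes identically. Finally, (11) shows that $\mathcal Df-f=N'$ has no solution. This proves (b).

**Step 6: nonlinear stability.** Put $\pi(f)=\int\psi f/\int\psi N'$. By (b) and (11), there is $j\ge1$ with
$$\|\mathcal D^jf-\pi(f)N'\|_\infty\le\tfrac14\|f\|_\infty\qquad(f\in C_b(\mathbb R)).$$
The map $S$ is Fréchet differentiable at $N$. Also $N(\cdot+t)=N+tN'+o(t)$ uniformly, since $N'$ is uniformly continuous. So for all sufficiently small real $f$,
$$\big\|S^j[N+f]-N(\cdot+\pi(f))\big\|_\infty\le\tfrac12\|f\|_\infty .$$
By translation invariance, this estimate can be iterated. The errors and the successive shifts are bounded by geometric sequences, so the shifts sum to some $\xi$. Since $N$ is Lipschitz and $Q$ is Lipschitz near the translates of $N$ and $M$, statement (c) follows. ∎

## 7. Proof of Theorem 1

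### Logistic growth

Let $2<\rho\le3$. Take $r(u)=\max(1+\rho-\rho u,0)$, $\bar u=(1+\rho)/\rho$ and $c=\bar u/2$. Since $F(c)=(1+\rho)^2/(4\rho)\le\bar u$, taking the positive part does not affect the two-cycles we construct. Conditions (F1) and (F2) are clear. Condition (F3) follows from
$$n_\pm=\frac{\rho+2\pm\sqrt{\rho^2-4}}{2\rho},\qquad F(F(u))-u=-\rho^3u(u-1)(u-n_-)(u-n_+)\quad(0\le u\le\bar u).$$

The mean of the quadratic $F$ over $[n_-,n_+]$ is
$$\tfrac12(n_++n_-)+\tfrac\rho6(n_+-n_-)^2 .$$
So (A) is equivalent to $\rho(n_+-n_-)<3$, that is, to $\rho^2<13$. Theorem 2 therefore applies.

Finally, $F'(n_\pm)=-1\mp\sqrt{\rho^2-4}$. Thus $n_->c$ exactly when $\rho<\sqrt5$. Also $F'(n_-)F'(n_+)=5-\rho^2<1$ and $F'(1)=1-\rho<-1$. So Theorem 3 applies for $2<\rho<\sqrt5$.

### Ricker growth

Here (F1) and (F2) hold with $\bar u=\infty$ and $c=1/\rho$. Each $\rho>2$ can be written uniquely as $\rho=2t\coth t$ with $t>0$, and $\rho$ increases with $t$. We have
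$$F(F(u))=u\,e^{\rho(2-u-F(u))}.$$
For $u=1-\tanh s$ with $s>0$, the quantity $2-u-F(u)$ has the sign of $2s\coth s-\rho$. This gives (F3), with $n_\pm=1\pm\tanh t$.

A primitive of $F$ is $-F/\rho-r/\rho^2$. Hence (A) is equivalent to
$$\frac1\rho+H(t)<0,\qquad H(t)=\frac{\sinh^2t}{2t^2}-1-\tanh t .$$
The function $H$ is convex on $[0,\infty)$, because its first term has a power series with nonnegative coefficients and $\tanh$ is concave there. Its relevant values are
$$H(0)=-\tfrac12,\qquad H(1)<0.70-1.76<-1,\qquad H(2)<1.65-1.96<-\tfrac14 .$$
By convexity, $\frac12+H<0$ on $(0,1]$ and $\frac1{2t}+H<0$ on $[1,2]$. Since $1/\rho<\min(\frac12,\frac1{2t})$, condition (A) holds for $t\le2$. This includes all $\rho\le4$ and proves case 2.

For $t\ge2$ we have $\rho n_-=4t/(e^{2t}-1)<1$, and so
$$F(n_+/2)=\tfrac12n_+e^{\rho n_-/2}<n_+ .$$
Since $n_+/2>\frac12>c$, it follows that $F\le n_+$ on $[n_+/2,\infty)$. Thus (B) holds whenever $\widehat K\ge0$. Together with the previous paragraph, this proves case 3.

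Finally, $\rho n_-=\rho-2t=4t/(e^{2t}-1)$ decreases in $t$. It equals $1$ when $2t=\rho-1$ and $e^{\rho-1}=2\rho-1$. So $n_->c$ exactly when $\rho<\rho_R$. Also $F'(1)=1-\rho<-1$, and
$$F'(n_-)F'(n_+)=(1-\rho n_-)(1-\rho n_+)=1-2\rho\Big(1-\frac{2t}{\sinh2t}\Big)<1 .$$
So Theorem 3 applies for $2<\rho<\rho_R$. ∎
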